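\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cQ}{\mathcal Q}
\newcommand{\ve}{\varepsilon}\newcommand{\db}{\bar\partial}
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf Periods for families of irregular singular connections}

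\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\parbox{14cm}{{\bf Abstract:} We prove that the duality between
de Rham cohomology and rapid decay homology holds over the ring of bounded
functions on the base, for every algebraic family of flat connections of any
rank and relative dimension. The family need not be isomonodromic, and its
singularities may merge or change their type. For affine families we deduce
that homology classes of middle degree with continuous periods are represented
by continuously varying cycles of bounded complexity.}}

\section{Introduction}

Let $f:U\to S$ be a smooth morphism of complex algebraic varieties, of relative
dimension $n$, and let $E$ be a vector bundle of rank $r$ on $U$ with a flat
relative connection
$$
\nabla:E\longrightarrow E\otimes\Omega^1_{U/S}\ .
$$
On a fibre $U_s$, algebraic forms with values in $E$ can be integrated over
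chains whose coefficients are horizontal sections of $E^\vee$ decaying rapidly
at infinity. This gives the period pairing
\begin{equation}\label{eq:pair}
H^p_{dR}(U_s;E,\nabla)\times H^{rd}_p(U_s;E^\vee)\longrightarrow\C\ .
\end{equation}

On each single fibre this pairing is known to be perfect. The regular singular
case is due to P.~Deligne \cite{De} and the case of curves to S.~Bloch and
H.~Esnault \cite{BE}. M.~Hien treated good rank one connections on surfaces in
\cite{H1}, which is our starting point. He removed the restrictions on rank and
dimension in \cite{H2,H3}, by means of the resolution of turning points
\cite{Mo1,Ke}. B.~Hepler and A.~Hohl \cite{HH} recover the result from a duality
for holonomic $\cD$-modules based on \cite{KS2}.

The connections met in the theory of special functions depend on parameters,
and these theorems do not say how the cycles depend on them. For certain
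Gau\ss-Manin systems, rapid decay homology is known to form a local system over
an open part of the base \cite{HR,ET}. Y.~Haraoka \cite{Ha} follows cycles
through a confluence of singular points for hypergeometric integrals on the
line. The relative Riemann--Hilbert correspondence of \cite{FMS} requires
regular singularities. T.~Mochizuki \cite{Mo2} resolves turning points in
bounded families, but the base is stratified in the process, so a degenerate
fibre is not compared with its neighbours.

Here we prove the duality for an arbitrary family. Call a family of chains $c_s$
in the fibres $U_s$, $s\in K$, {\em uniformly rapidly decaying} if the number
and the complexity of their cells are bounded and the constants in the decay
estimates do not depend on $s$ (Definition \ref{def:C}). These families form a
complex $\cC_\ast(U;K)$ of modules over the ring $\ell^\infty(K)$ of bounded
functions.

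\begin{theorem}\label{thm:intro}
Let $U$ and $S$ be affine and let $K\subset S$ be compact. For every
$(E,\nabla)$, integration is a quasi-isomorphism
$$
\cC_\ast(U;K)\longrightarrow
{\rm Hom}_{\cO(S)}\big(\Gamma(U,E\otimes\Omega^\ast_{U/S}),\,\ell^\infty(K)\big)\ .
$$
\end{theorem}

The full statement, Theorem \ref{thm:main}, assumes neither affineness nor
compactness. If $K$ is a point, it is the perfectness of \eqref{eq:pair}, with
definable chains in place of piecewise smooth ones. The proof uses neither that
case nor the resolution of turning points. No parameter value is excluded, and
the estimates do not deteriorate near the degenerate fibres.

We give two consequences for the middle degree. Let $U\subset\C^m$ be closed,
put $\rho=2+|z|^2$, and let $\omega_1,\omega_2,\ldots$ span
$\Gamma(U,E\otimes\Omega^n_{U/S})$ over $\C$.

\begin{corollary}\label{cor:size}
There is a $d$ with the following property. For every $N$ there are $k$ and $C$
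such that, for all $s\in S$, each class $\gamma\in H^{rd}_n(U_s;E^\vee)$ with
$|\int_\gamma\omega_a|\le1$ for $a\le k$ contains a cycle of complexity at most
$d$ whose coefficients are bounded by $C\rho^{-N}$.
\end{corollary}

Thus one can always find a contour on which the integrand is not much larger
than the first few periods. For an integrand $e^{g/\hbar}$, this is the purpose
of the contours of steepest descent.

\begin{theorem}\label{thm:confl}
Let $K\subset S$ be compact and let $\gamma_s\in H_n^{rd}(U_s;E^\vee)$ for
$s\in K$. The periods $\int_{\gamma_s}\omega_a$ are all continuous on $K$ if and
only if the $\gamma_s$ are represented by a uniformly rapidly decaying family of
cycles which, as currents, depend continuously on $s$.
\end{theorem}

So every confluence of periods comes from a confluence of cycles. In degrees
below $n$ we prove the bounded statement only, and we make no claim about
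continuity there.

\subsection{An example: a disappearing irregular singularity}

Let $U=\mathbb A^1_x\times\mathbb A^1_s$ and $\nabla=d+s\,dx$. For $s\ne0$ all
groups in \eqref{eq:pair} vanish. Nevertheless, the family of $0$-cycles
$[0]\otimes b(s)e^{sx}$, $0<|s|\le1$, bounds a uniformly rapidly decaying family
only if $b(s)=O(|s|^N)$ for all $N$. Indeed, by Stokes' formula the integral of
$x^kdx$ over a bounding chain is $(-1)^kk!\,b(s)/s^{k+1}$. Conversely, for such
$b$ one can use the rays on which $sx\le0$. Hence the homology in Theorem
\ref{thm:intro} is not determined by that of the fibres.

The same example shows that ``bounded'' cannot be replaced by ``holomorphic''.
Let $\lambda$ be a $\C[s]$-linear map from $\C[s,x]$ to the holomorphic germs at
$s=0$. The formal series $\sum_k\lambda(x^k)(-s)^k/k!$ depends only on the
homology class of $\lambda$, because $\nabla e^{-sx}=0$. For a finite chain
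$\sum[x_j(s)]\otimes b_j(s)e^{sx}$ with holomorphic $x_j,b_j$ it equals
$\sum b_j(s)$. For $\lambda(x^k)=k!^2$ it diverges.

\medskip
Section 2 contains the definitions and the main result. In Section 3 we describe
the growth of horizontal sections. In Section 4 we factor the period map through
locally finite chains and through currents, and show that each of the three
resulting maps is a quasi-isomorphism. Section 5 proves the two consequences.

\section{Rapid decay homology of a family and its periods}

\subsection{Chains of bounded complexity}

Expand the real field by the functions $t\mapsto{\rm area}(W_t)$, defined where
this area is finite, for all $W\subset\R^l\times\R^2$ semialgebraic over
$\mathbb Q$. By \cite{CLR} these functions are definable in $\R_{\rm an,exp}$,
which is o-minimal \cite{DMM}. So we obtain an o-minimal structure in which
$\log$, $\exp$ and the integrals of semialgebraic functions with respect to one
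variable are definable. The word {\em definable} refers to this structure, with
real parameters. We freely use cell decomposition, triangulation, trivialization
and definable choice \cite{vdD}.

The language is countable, and we enumerate its formulas. A set or a map has
{\em complexity} at most $d$ if it is given by one of the first $d$ formulas, for
some values of the parameters. The constructions just listed can be made in
definable families. They therefore turn data of bounded complexity into
boundedly many objects of bounded complexity. By the Cauchy--Crofton formula, a
$p$-dimensional set of bounded complexity in a ball of radius $R$ has volume
$O(R^p)$.

Fix a proper continuous semialgebraic function $\rho:U\to[2,\infty)$, called a
{\em size function}, and a continuous semialgebraic Hermitian metric on
$E^\vee$. By \L ojasiewicz's inequality, every locally bounded semialgebraic
function on $U$ is bounded by a power of $\rho$. The complexes below are
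therefore independent of these choices. Let $\cL_s$ be the local system of
horizontal sections of $E^\vee$ on $U_s$.

A {\em $p$-chain} in $U_s$ is a finite sum $c=\sum\sigma_j\otimes\ve_j$. Here
$\sigma_j$ is an oriented definable $C^1$ cell of dimension $p$, possibly
unbounded, and $\ve_j$ is a section of $\cL_s$ over it. Sums defining the same
current are identified. The chain has complexity at most $d$ if it can be
written with at most $d$ cells of complexity at most $d$. Writing $c$ with
disjoint cells, put
$$
\|c\|_N=\max_j\ \sup_{\sigma_j}\rho^N|\ve_j|\ .
$$
The boundary in $U_s$ and direct images under proper continuous definable maps
are defined by triangulation, as for subanalytic chains \cite[\S9.2]{KS1}.
Stokes' formula holds \cite{Hu}. We have $\|\partial c\|_N\le C\|c\|_N$, with
$C$ depending only on the complexity.

Let $I$ be any set with a map $i\mapsto s_i$ to $S$.

\begin{definition}\label{def:C}
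A family of $p$-chains $c_i$ in $U_{s_i}$, $i\in I$, is {\bf uniformly rapidly
decaying} if the $c_i$ have bounded complexity and $\sup_i\|c_i\|_N<\infty$ for
every $N$. These families form the complex $\cC_\ast(U;I)$. For $I=\{s\}$ we
denote its homology by $H^{rd}_\ast(U_s;E^\vee)$.
\end{definition}

\subsection{The period map and the main result}

Let $U$ be affine. We write $\cP_p(U;I)$ for the space of families of linear
forms $\lambda_i$ on $\Gamma(U_{s_i},E\otimes\Omega^p)$ such that
$i\mapsto\lambda_i(\omega|_{U_{s_i}})$ is bounded for each
$\omega\in\Gamma(U,E\otimes\Omega^p_{U/S})$. All sections here are algebraic.
The transpose of $\nabla$ makes $\cP_\ast$ a complex; in the situation of Theorem
\ref{thm:intro} it is the complex on the right. By the volume bound and Stokes'
formula, $c\mapsto\int_c$ is a morphism $\cC_\ast\to\cP_\ast$.

Now let $U$ be arbitrary and $V\subset U$ Zariski open. A non-zero horizontal
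section on a simplex cannot tend to zero at a point of $U_s$. So rapid decay
chains in $V_s$ have closed support in $U_s$, and $\cC_\ast(V;I)$ is a subcomplex
of $\cC_\ast(U;I)$. Omitting $I$, we have
\begin{equation}\label{eq:lattice}
\cC(V\cup W)=\cC(V)+\cC(W)\ ,\qquad\cC(V\cap W)=\cC(V)\cap\cC(W)\ .
\end{equation}
To see this, extend size functions $\rho_V,\rho_W$ by $\infty$. Their minimum
and maximum are size functions on $V\cup W$ and $V\cap W$, and chains can be cut
along $\rho_V=\rho_W$. By \eqref{eq:lattice}, for a finite affine covering
$\mathfrak U$ the total \v Cech complex $\cC_\ast(\mathfrak U;I)$ is
quasi-isomorphic to $\cC_\ast(U;I)$. It maps to the total \v Cech complex
$\cP_\ast(\mathfrak U;I)$, which consists of the bounded families of linear
forms on the \v Cech--de Rham complexes of the fibres.

\begin{theorem}\label{thm:main}
For every smooth $f:U\to S$, every flat relative connection $(E,\nabla)$ and
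every $I\to S$, integration induces isomorphisms
$H_p(\cC_\ast(U;I))\cong H_p(\cP_\ast(\mathfrak U;I))$ for all $p$.
\end{theorem}

\subsection{Standard charts}

It suffices to prove that $\cC_\ast\to\cP_\ast$ is a quasi-isomorphism for
affine $U$. From now on $U\subset\C^m$ is closed and $\rho=2+|z|^2$. We realize
vector bundles as direct summands of trivial ones, with the induced metrics.

There is an $M$ such that each $x\in U_s$ has a neighbourhood $B_x\subset U_s$,
its {\em standard chart}, with the following properties.
\begin{itemize}
\item Orthogonal projection maps $B_x$ biholomorphically onto the ball of radius
$\rho(x)^{-M}$ in $T_xU_s$, with $2$-Lipschitz inverse, and $B_x$ contains all
points of $U_s$ at distance less than $\rho(x)^{-M}$ from $x$.
\item On $B_x$, the function $\rho$ and the norm of any horizontal section vary
by a factor of at most $2$.
\end{itemize}
Indeed, the admissible radius for the first property is semialgebraic in
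$x\in U$, and it is locally bounded below because $f$ is smooth. For the second,
the logarithmic derivatives involved are bounded by a power of $\rho$.

\section{Growth of horizontal sections}

In this section, constants depend on the family considered and not on its
individual member.

\begin{definition}
A frame $e_1,\ldots,e_r$ of $\cL_s$ over $Y\subset U_s$ is {\bf adapted}, with
{\bf exponents} $\phi_1,\ldots,\phi_r:Y\to\R$, if for all $x\in Y$ and
$a\in\C^r\smallsetminus0$
$$
\log\Big|\sum a_ke_k(x)\Big|=\max_k\big(\log|a_k|+\phi_k(x)\big)+O(\log\rho(x))\ .
$$
\end{definition}

By Cramer's rule it is enough that
\begin{equation}\label{eq:crit}
\log|e_k|\le\phi_k+O(\log\rho)\ ,\qquad
\log|e_1\wedge\dots\wedge e_r|\ge\textstyle\sum\phi_k-O(\log\rho)\ .
\end{equation}

For Section 5 we also record the dependence on parameters. A map is {\em
piecewise continuous} if it is continuous on each member of a finite partition
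into locally closed sets. This class contains the definable maps and is stable
under composition. It also contains parallel transport along a definable family
of paths $[0,1]\to U_s$, since such a family is jointly continuous over the
cells of a partition of its parameter set. We specify a frame over a connected
set by a point and its value there.

\subsection{Differential equations in one variable}

The first lemma is a truncated form of Turrittin's reduction \cite{Tu}, with a
bound for the gauge transformation. Valuations have arbitrary rank and are
written multiplicatively. For a matrix, $|A|$ is the largest value of an entry.

\begin{lemma}\label{lem:val}
Let $\mathbb K$ be an algebraically closed valued field of residue
characteristic zero, with a derivation $D$ such that $|Da|\le|a|$ for all $a$.
Let $A\in M_r(\mathbb K)$ and $|g|\ge\max(1,|A|)$. Then there is a
$G\in GL_r(\mathbb K)$ with $|G^{\pm1}|\le|g|^c$, where $c$ depends only on $r$,
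such that the off-diagonal entries of $G[A]=G^{-1}AG-G^{-1}DG$ lie in the
valuation ring $\mathfrak o$.
\end{lemma}

\pf The case $r=1$ is trivial. Let $c$ work for all smaller ranks and put
$N=4c+1$. Adding a scalar matrix to $A$ does not affect the conclusion.

{\em 1. Step:} Suppose that $A$ has a $2\times2$ block form with
$|A_{21}|\le|g|^{-N}$. Apply the induction hypothesis to the diagonal blocks.
Afterwards $|A_{12}|\le|g|^{2c+1}$ and $|A_{21}|\le|g|^{-2c-1}$. The block gauge
${\rm diag}(g^{2c+1},1)$ finishes the proof in this case.

{\em 2. Step:} Gauges in $GL_r(\mathfrak o)$ preserve the bound $|A|\le|g|$.
Using them on one column after the other, we make all entries below the
subdiagonal zero. If a subdiagonal entry has value at most $|g|^{-N}$, the first
step applies. Otherwise let $v$ be the first basis vector and $P=D-A$. The
vectors $v,Pv,\ldots,P^{r-1}v$ form a triangular matrix which, like its inverse,
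is bounded by a fixed power of $|g|$. Write
$P^rv+b_1P^{r-1}v+\dots+b_rv=0$. Replacing $P$ by $P+b_1/r$, we get $b_1=0$ and
keep bounds of this kind.

Choose $h$ with $|h|=\max(1,|b_2|^{1/2},\ldots,|b_r|^{1/r})$. It is bounded by a
fixed power of $|g|$. In the basis $h^{-j}P^jv$ the matrix becomes $hB+R$ with
$|B|,|R|\le1$ and ${\rm tr}\,B=0$. If $|h|=1$ we are done.

{\em 3. Step:} If $|h|>1$, the reduction of $B$ is not nilpotent, so it has two
distinct eigenvalues. After a gauge in $GL_r(\mathfrak o)$ we have
$B={\rm diag}(B_1,B_2)$, where the reductions of $B_1$ and $B_2$ have disjoint
spectra. Then $h(B_2X-XB_1)=-R_{21}$ has a solution with $|X|\le|R_{21}|/|h|$.
The gauge $\left(\begin{smallmatrix}1&0\\X&1\end{smallmatrix}\right)$ preserves
the form $hB+R$ and replaces $R_{21}$ by
$$
R_{22}X-XR_{11}-XR_{12}X-DX\ ,
$$
which is bounded by $|X|$. After $N$ repetitions the first step applies, with
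$h$ in place of $g$. \qed

\begin{lemma}\label{lem:real}
Let $A:\R^l\times\R\to M_r(\C)$ be semialgebraic. For each $t\in\R^l$ the line
can be cut into boundedly many points and open intervals, such that for each
interval there are a real $\theta$ outside it and a semialgebraic $C^1$ matrix
$G(x)$ on it with the following properties. Putting $\delta=1/|x-\theta|$, we have
$$
|x-\theta|\le C|x|\ ,\qquad\|G^{\pm1}\|\le C(1+\|A(t,x)\|/\delta)^c\ ,
$$
and the off-diagonal part of $G^{-1}AG-G^{-1}G'$ has norm at most $C\delta$.
All data are semialgebraic in $t$, and $C$ is independent of $t$.
\end{lemma}

\pf The existence of such data, with $C$ and the number and degrees of the
defining polynomials at most $d$, is a first order property of $t$. By
compactness and semialgebraic choice it suffices to find some $d$ for each
$t\in k^l$, where $k\supset\R$ is any real closed field. By Tarski's principle
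we may enlarge $k$. So we may take for $k$ a Hahn field $\R((\Gamma))$ with
$\Gamma$ divisible \cite{Ka}. By compactness again, it suffices to find the data
on a $k$-interval containing a given element $x\notin k$ of an ordered extension.

Let $\mathbb K$ be the real closure of $k(x)$ with $\sqrt{-1}$ adjoined. Its
elements are the germs at $x$ of semialgebraic functions. Give it the valuation
whose ring consists of the elements bounded by a real number. As $k$ is
spherically complete, $x$ has a best approximation $\theta\in k$ for this
valuation. In particular $|x-\theta|\le C|x|$ for a real $C$. The value $\gamma$
of $y=x-\theta$ is not in $\Gamma$: otherwise, as the residue field of $k(x)$ is
$\R$, we could improve $\theta$. Hence $k(y)$, and then $\mathbb K$, embeds as a
valued field in $\C((\Gamma\oplus\mathbb Q\gamma))$, with $y$ going to a
monomial. There $D=y\,d/dy$ multiplies each monomial by a rational number, so it
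satisfies the hypothesis of Lemma \ref{lem:val}. Apply that lemma to $yA$. Its
conclusions are the required inequalities at $x$, with a real constant, and they
hold on a $k$-interval containing $x$. \qed

\begin{proposition}\label{prop:arc}
Let $Y_t\subset U_{s(t)}$ be a semialgebraic family of curves. Each $Y_t$ can be
cut, semialgebraically in $t$, into boundedly many points and arcs such that each
arc carries an adapted frame. The exponents $\psi_k$ are definable in $(t,x)$,
the differences $\psi_k-\psi_{k+1}$ are non-decreasing along the arc, and the
frames are piecewise continuous in $t$.
\end{proposition}

Reversing the orientation of an arc only reverses the numbering.

\medskip
\pf Call an arc {\em short} if it lies in a standard chart. On a short arc we
take a frame which is orthonormal at one point, and $\psi_k=0$.

After cutting, an arc is parametrized with bounded speed by a real coordinate
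$x$, taken with the sign for which $\rho$ is non-decreasing. Cover $U$ by
finitely many sets $\{g_j\ne0\}$ on which $E$ is trivial, and cut so that the
same $|g_j|$ is maximal along the arc. Then $1/|g_j|$ is bounded by a power of
$\rho$. In the corresponding algebraic frame, horizontal sections solve $u'=Au$
with $A$ semialgebraic. The frame, its inverse and $A$ are bounded by powers of
$\rho$.

Apply Lemma \ref{lem:real}. Then $G^{\pm1}$ is bounded by a power of $\rho$. For
a large fixed $L$, subarcs on which $|x-\theta|\le\rho^{-L}$ are short. So we may
assume $\rho^{-L}\le|x-\theta|\le C\rho$. Cut further and remove short arcs at
the finite ends. We are left with an interval $[x_0,x_1]$ or $[x_0,\infty)$ on
which all data are continuous and
\begin{equation}\label{eq:log}
\int_{x_0}^x\delta=O(\log\rho(x))\ .
\end{equation}
Let $\mu_k$ be the real parts of the diagonal entries of the system for
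$v=G^{-1}u$. We may also assume that $\mu_1\ge\dots\ge\mu_r$, and that for each
$k$ the inequality $\mu_k-\mu_{k+1}>5C\delta$ holds everywhere or nowhere. In the
first case call $k$ a {\em gap}.

For a gap $k$ write $v=(v_+,v_-)\in\C^k\times\C^{r-k}$. A non-zero solution
satisfies
$$
(\log|v_+|)'\ge\mu_k-2C\delta\ \text{ if }|v_+|\ge|v_-|\ ,\qquad
(\log|v_-|)'\le\mu_{k+1}+2C\delta\ \text{ if }|v_+|\le|v_-|\ .
$$
Hence the condition $|v_+|\ge|v_-|$, once satisfied, persists as $x$ increases.
On $[x_0,x_1]$ let $W_k$ be the space of solutions with $v_+(x_1)=0$. They
satisfy $|v_+|\le|v_-|$ throughout, and therefore
\begin{equation}\label{eq:slow}
|v(x)|\le2|v(x_0)|\exp\int_{x_0}^x(\mu_{k+1}+2C\delta)\ .
\end{equation}
On $[x_0,\infty)$ let $W_k$ be a limit of these spaces as $x_1\to\infty$. Since
$\int^\infty\delta=\infty$, non-zero solutions with $v_-(x_0)=0$ grow strictly
faster than \eqref{eq:slow}. So $W_k$ is the only space of dimension $r-k$ whose
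elements satisfy $|v_+|\le|v_-|$ throughout. In both cases the $W_k$ are nested,
and they are continuous in $t$ wherever the data are.

Choose solutions $v_1,\ldots,v_r$, orthonormal at $x_0$, with $v_j\in W_k$ for
all gaps $k<j$. Put $\psi_j=\int_{x_0}^x\mu_j$. Use \eqref{eq:slow} for the last
gap $k<j$; if there is none, use it for $k=0$, where it holds for all solutions.
As $\mu_{k+1}\le\mu_j+5rC\delta$, \eqref{eq:log} gives the upper bounds in
\eqref{eq:crit}. The lower bound is Liouville's formula for the determinant. \qed

\subsection{Two lemmas on norms}

The next lemma is an approximate version of the fact that two non-archimedean
norms have a common orthogonal basis \cite{GI}.

\begin{lemma}\label{lem:pivot}
Let $(e_k)$ and $(f_k)$ be bases of an $r$-dimensional space. For
$\alpha,\beta\in\R^r$ put $|\sum a_ke_k|_\alpha=\max|a_k|e^{\alpha_k}$ and
$|\sum a_kf_k|_\beta=\max|a_k|e^{\beta_k}$. The space of all $(\alpha,\beta)$ can
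be cut into at most $r!^2$ polyhedra, each with a fixed basis $(g_k)$ in which
both norms are again weighted maximum norms, up to a factor depending only on
$r$. The polyhedra, bases and weights are definable in the transition matrix.
\end{lemma}

\pf Write $e_i=\sum_jT_{ji}f_j$ and choose $(j,i)$ maximizing
$|T_{ji}|e^{\beta_j-\alpha_i}$. Replace $f_j$ by $e_i/T_{ji}$, and replace
$e_{k}$ by $e_{k}-(T_{jk}/T_{ji})e_i$ for $k\ne i$. By maximality, this changes
each norm by a factor of at most $r$. The two bases now share the line spanned by
$g_1=e_i$, and their other vectors span the same hyperplane. Repeat the
procedure there. \qed

The second lemma is a coarse form of the convexity of flats in a building; compare
the diamonds of \cite{KLP}. Fix $L\ge1$, and let $\lesssim$ and $\approx$ denote
inequality and equality up to a factor $e^{O(L)}$. A basis $(g_k)$ {\em has
exponents} $\mu$ for a norm if $|\sum a_kg_k|\approx\max|a_k|e^{\mu_k}$.

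\begin{lemma}\label{lem:convex}
Let $\mu,\nu,\gamma\in\R^r$ have non-increasing coordinates. Suppose some basis
has exponents $0$, $\mu$, $\mu+\nu$ for three Hermitian norms $|\cdot|_0$,
$|\cdot|_1$, $|\cdot|_2$. Then every basis $(g_k)$ with exponents $0$ for
$|\cdot|_0$ and $\gamma$ for $|\cdot|_2$ has exponents $\mu$ for $|\cdot|_1$.
\end{lemma}

\pf Put $M_k=e^{\mu_1+\dots+\mu_k}$ and $N_k=e^{\nu_1+\dots+\nu_k}$. On the
$k$-th exterior power, the suprema of $|w|_1/|w|_0$, $|w|_2/|w|_1$ and
$|w|_2/|w|_0$ are $\approx M_k$, $N_k$ and $M_kN_k$. So
$w_k=g_1\wedge\dots\wedge g_k$ satisfies $|w_k|_2\approx M_kN_k$, and hence
$|w_k|_1\approx M_k$. Let $v_k=g_k-\sum_{j<k}c_jg_j$ be orthogonal to
$g_1,\ldots,g_{k-1}$ for $|\cdot|_1$. Then $|v_k|_1\approx e^{\mu_k}$. The
coefficient of $w_j$ in $w_{j-1}\wedge v_k$ is $-c_j$, so
$$
|c_j|M_jN_j\lesssim|w_{j-1}\wedge v_k|_2\lesssim N_jM_{j-1}e^{\mu_k}\ .
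$$
Thus $|c_j|e^{\mu_j}\lesssim e^{\mu_k}$, and $|g_k|_1\lesssim e^{\mu_k}$ by
induction on $k$. Since $|w_r|_1\approx M_r$, Cramer's rule gives the claim. \qed

\subsection{Adapted frames in any dimension}

\begin{proposition}\label{prop:frames}
Let $Y_t\subset U_{s(t)}$ be a semialgebraic family. Each $Y_t$ is a disjoint
union of boundedly many definable cells carrying adapted frames with definable
exponents. Cells and exponents have bounded complexity. Their parameters and the
frames can be chosen piecewise continuous in $t$.
\end{proposition}

\pf We use induction on $q=\dim Y_t$. For $q\le1$ see Proposition
\ref{prop:arc}. Let $q\ge2$. Take a semialgebraic cell decomposition of the
family, with $\rho$ as an additional coordinate placed before $z$. A cell of
dimension $q$ has the form $Y'\times(0,1)$, and $\rho$ is constant on the arcs
$\{y\}\times(0,1)$. Apply Proposition \ref{prop:arc} to these arcs, with
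parameter $(t,y)$. After subdividing, each whole arc has an adapted frame, with
definable exponents $\psi_k(y,u)$ whose successive differences are
non-decreasing in $u$. These frames need not be horizontal in $y$, so we have to
replace them.

After another subdivision there are continuous semialgebraic sections
$0<a(y)<b(y)<1$ such that the arcs below $a$ and above $b$ are short. Apply the
induction hypothesis to their graphs. Cut $Y'$ into definable cells over which
both graphs have adapted frames, and extend these frames along the arcs. Over
each cell we get two horizontal frames, which differ by a constant matrix. By
Lemma \ref{lem:pivot}, after cutting again there is one horizontal frame $(g_k)$
which is adapted on both graphs, with definable exponents $\alpha_k(y)$ and
$\beta_k(y)$. Cut and renumber so that $\beta_k-\alpha_k$ is non-increasing in
$k$.

For $a(y)\le u\le b(y)$ apply Lemma \ref{lem:convex} to the norms at $a(y)$,
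$u$, $b(y)$ and to the basis $e^{-\alpha_k(y)}g_k$, with $L=1+\log\rho$. It shows
that $(g_k)$ is adapted between the graphs, with exponents
$$
\alpha_k(y)+\psi_k(y,u)-\psi_k(y,a(y))\ .
$$
On the short end pieces it is adapted with exponents $\alpha_k$ and $\beta_k$.

The constant matrices are obtained from the earlier frames by parallel transport
along definable paths. All other choices are definable in them and in the earlier
parameters. This gives the piecewise continuity. \qed

\section{Perfectness over the base}

We fix $I$ and drop it from the notation. We shall factor the period map as
$$
\cC_\ast\subset\cB_\ast\subset\cD_\ast\longrightarrow\cP_\ast\ .
$$

\subsection{Locally finite chains}

Let $\cB_p$ consist of the families of currents that can be written as
$c_i=\sum_j\sigma_{ij}\otimes\ve_{ij}$ with the following properties. The
$p$-cells $\sigma_{ij}$ have bounded complexity, for each $i$ only finitely many
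of them meet a given bounded set, and
$$
\sup_i\sum_j\sup_{\sigma_{ij}}\rho^N|\ve_{ij}|<\infty\qquad\text{for all }N\ .
$$
To simplify such a chain we move it in directions in which its coefficients
decrease. In the radial direction this has to respect all the weights $\rho^N$ at
once. The following lemma provides a single weight for that purpose.

\begin{lemma}\label{lem:stairs}
Let $\phi_\tau$, $\tau\in\R^l$, be a definable family of functions on intervals
in $(0,\infty)$, and let $C_0,C_1,\ldots$ be positive constants. There is a
convex function $\psi\ge0$ with $\psi(t)/t\to\infty$ such that
\begin{enumerate}
\item[\rm i)] the domain of $\phi_\tau$ can be cut into boundedly many intervals
on which $\phi_\tau+\psi$ is monotone;
\item[\rm ii)] every positive measure $\nu$ on $(0,\infty)$ with
$\int e^{Nt}d\nu\le C_N$ for all $N$ satisfies $\int e^\psi d\nu\le C_0+1$.
\end{enumerate}
\end{lemma}

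\pf We choose integers $0<n_1<t_1<n_2<t_2<\cdots$ and let $\psi$ be zero up to
$t_1$ and have slope $n_j$ on $[t_j,t_{j+1}]$. This interval contributes at most
$C_{n_j+1}e^{-t_j}$ to the integral in ii). So ii) holds if each $t_j$ is large
compared with $n_j$.

After cutting, $\kappa_\tau=-\phi_\tau'$ is continuous, and non-increasing or
strictly increasing. In the first case $\phi_\tau+\psi$ is convex and i) is
clear. For the second, consider the set
$$
W=\big\{(\kappa_\tau(y_0),y_0,\ldots,\kappa_\tau(y_l),y_l)\big\}\subset\R^{2l+2}\ ,
$$
where $\tau$ and the $y_a$ vary. It is definable of dimension at most $2l+1$. By
cell decomposition it misses an open cell
$$
Z=\{z_1>b_0,\ z_2>b_1(z_1),\ z_3>b_2(z_1,z_2),\ \ldots\}
$$
with continuous $b_a$. Choose $n_1,t_1,n_2,t_2,\ldots$ successively so large that
$Z$ contains every tuple $(n_{j_0},y_0,\ldots,n_{j_l},y_l)$ with
$j_{a+1}\ge j_a+2$ and $y_a\in[t_{j_a},t_{j_a+1}]$. This is possible because, at
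each choice, the relevant initial segments of such tuples range over a compact
set that is already determined.

It follows that $\kappa_\tau$ takes the value $n_j$ on $[t_j,t_{j+1}]$ for at
most $2l$ indices $j$. The function $\kappa_\tau-\psi'$ increases on each of
these intervals and jumps only downwards. So it passes from negative to positive
values at most $2l+1$ times, which proves i). \qed

\begin{proposition}\label{prop:CB}
The inclusion $\cC_\ast\subset\cB_\ast$ is a quasi-isomorphism.
\end{proposition}

\pf Let $Y=(Y_i)$ be a family of locally closed definable subsets of the
$U_{s_i}$, of bounded complexity. Define $\cC(Y)$ and $\cB(Y)$ by using cells in
$Y_i$ and taking boundaries in $Y_i$. Put $\cQ(Y)=\cB(Y)/\cC(Y)$. We show by
induction on $q=\dim Y$ that $\cQ(Y)$ is acyclic. For $q=0$ it is zero. For a
closed subfamily $F$, subdivision gives an exact sequence
$$
0\to\cQ(F)\to\cQ(Y)\to\cQ(Y\smallsetminus F)\to0\ .
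$$
So removing a closed subset of dimension less than $q$ does not change the
homology. In particular, given a partition of $Y$ into boundedly many cells, we
can separate the cells and treat them one at a time. We may also split $I$ into
finitely many parts.

By Proposition \ref{prop:frames} we may thus assume that $Y$ is a cell with an
adapted frame. The frame splits $\cC(Y)$ and $\cB(Y)$ into $r$ summands, since
the projections are bounded by a power of $\rho$. The induction hypothesis and
the remarks above apply to each summand. So we consider one horizontal section
$e$, with exponent $\phi$. Subdivide again, with $\rho$ as first coordinate, so
that $\phi$ is continuous. There are two cases.

{\em First case:} $Y=Y'\times\R$ and $\rho$ is constant on the arcs
$\{y\}\times\R$. This always holds if $q\ge2$. We may assume that $\phi$ is
monotone on these arcs. It is bounded above on each of them, as they are bounded
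in $U_{s_i}$. Choose a definable section along which $\phi$ is within $1$ of its
supremum on the arc. After subdivision the section is continuous, and we take it
as the zero section. Moving away from it in either direction increases $\phi$ by
at most $1$.

On $Y_+=Y'\times[0,\infty)$ consider the proper map
$$
h:Y_+\times[0,\infty)\to Y_+\ ,\qquad(y,u,v)\mapsto(y,u+v)\ .
$$
Up to sign, $c\mapsto h_\ast(c\times[0,\infty))$ is a contracting homotopy. It
sends a cell of bounded complexity to boundedly many such cells, with bounded
multiplicities. It preserves $\rho$ and increases $\phi$ by at most $1$. Hence it
acts on our summands of $\cC(Y_+)$ and $\cB(Y_+)$, and both are acyclic. The same
holds for the other half $Y_-$. As $\dim(Y_+\cap Y_-)<q$, the exact sequence
gives the claim.

{\em Second case:} $Y$ is an arc parametrized by $t=\log\rho$. We must show that
$\partial:\cQ_1\to\cQ_0$ is bijective. An element of $\cB_1$ is a step function
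times $e$. If its boundary lies in $\cC_0$, it has boundedly many jumps and so
lies in $\cC_1$.

Now let $z=\sum_jm_j[x_j]\otimes e\in\cB_0$, where we omit the index $i$. Lemma
\ref{lem:stairs} gives $\psi$ and $C$, independent of $i$, such that
$\sum_j|m_j|e^{(\phi+\psi)(x_j)}\le C$ and $\phi+\psi$ has boundedly many
intervals of monotonicity. Join each $x_j$ to that end of its interval towards
which $\phi+\psi$ decreases; this end may be at infinity. Orient the path towards
$x_j$ and give it the coefficient $m_je$. The sum of these paths converges
absolutely to $u\cdot e$, where $u$ is a step function with
$|u|e^\phi\le Ce^{-\psi}$. The chain $z-\partial(u\cdot e)$ is supported at the
ends of the intervals, so it belongs to $\cC_0$.

It remains to see that $u\cdot e\in\cB_1$. Cut the paths at the integers. The
pieces adjacent to the $x_j$ are locally finite, and the suprema of
$|m_j|e^{\phi+Nt}$ over them add up to at most $C\sup e^{Nt-\psi}$. The other
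pieces in $[k,k+1]$ combine to boundedly many terms, each contributing at most
$C\sup_{[k,k+1]}e^{Nt-\psi}$. This is summable over $k$. \qed

\subsection{Currents}

For a smooth bundle-valued form $\eta$ on $U_s$, let $|\eta|_k(x)$ be its $C^k$
norm on the inner half of the chart $B_x$, rescaled to unit size. Put
$\|\eta\|_{k,N}=\sup\rho^{-N}|\eta|_k$. We call $\eta$ {\em tempered} if for each
$k$ this is finite for some $N$. The operators $\nabla$ and $\db$ and algebraic
bundle maps are bounded for these norms, uniformly in $s$, up to a fixed change
of $k$ and $N$. For cut-off functions $\chi_R=\chi(\rho/R)$ we have
\begin{equation}\label{eq:cut}
\|(1-\chi_R)\eta\|_{k,N+1}\le C_{k}R^{-1}\|\eta\|_{k,N}\ .
\end{equation}

Let $\cD_p$ consist of the families of currents $T_i$ on $U_{s_i}$, acting on
$E$-valued test $p$-forms, for which there are $k$ and constants $C_N$ with
\begin{equation}\label{eq:D}
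|T_i(\eta)|\le C_N\|\eta\|_{k,N}\qquad\text{for all }i,\ N,\ \eta\ .
\end{equation}
By \eqref{eq:cut} they extend to tempered forms. This gives the map
$\cD_\ast\to\cP_\ast$. The volume bound shows that $\cB_\ast\subset\cD_\ast$.

\begin{proposition}\label{prop:BD}
The inclusion $\cB_\ast\subset\cD_\ast$ is a quasi-isomorphism.
\end{proposition}

\pf We use the local-to-global argument for cosheaves \cite[Ch.~VI]{Br}, on an
auxiliary compact space. The map $\Theta(z)=\rho(z)^Mz$ is a diffeomorphism of
$\C^m$ whose differential has singular values between $\rho^M$ and
$(2M+1)\rho^M$. Compose it with the projection to the torus
$\mathbb T=\R^{2m}/\Z^{2m}$. For open $V\subset\mathbb T$, let $\cD(V)$ and
$\cB(V)$ consist of the families whose supports all map into one compact subset
of $V$.

Both assignments satisfy \eqref{eq:lattice}. For $\cD$ use a partition of unity
on $\mathbb T$. For $\cB$ cut the cells along the preimage under $\Theta$ of a
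fine cubical grid. The pieces have bounded complexity. The estimates survive
because the number of cubes meeting $\Theta(\{\rho\le R\})$ grows polynomially in
$R$. Hence, for each finite open covering of $\mathbb T$, the \v Cech complex of
$\cQ(V)=\cD(V)/\cB(V)$ computes the homology of $\cD/\cB$.

Let $V'\subset V$ be concentric balls, with $V'$ sufficiently small. We claim
that $\cQ(V')\to\cQ(V)$ is null-homotopic. The preimage of $V'$ in $U_{s_i}$ is a
disjoint union of sets, one for each lift of $V'$. In each non-empty one choose a
point $x$. The set lies in $B_x$, and its linear contraction to $x$ in this chart
stays over a fixed compact subset of $V$. In a horizontal frame on $B_x$, the cone
construction gives an operator $H$ with $\partial H+H\partial=1-\pi$, where $\pi$
takes values in the $0$-chains supported at $x$. This operator is dual to the
homotopy of the Poincar\'e lemma, which is bounded on $C^k$. It also sends cells
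of bounded complexity to chains of bounded complexity and bounded multiplicity.
Summing over the lifts, whose number grows polynomially, we get maps
$H:\cD(V')\to\cD(V)$ and $\pi:\cD(V')\to\cB(V)$ with $H\cB(V')\subset\cB(V)$.
This proves the claim.

Consequently every finite covering of $\mathbb T$ has a refinement for which the
refinement map is zero on the homology of $\cQ$ over each intersection. The
\v Cech degree filters $H_p(\cD/\cB)$ in $p+1$ steps. Such a refinement map
induces the identity on $H_p(\cD/\cB)$ and lowers the filtration by one. After
$p+1$ refinements we find $H_p(\cD/\cB)=0$. \qed

\subsection{Algebraic forms}

Let $F$ be an algebraic vector bundle on $U$. Denote by $\cK^q$ the space of
tempered $(0,q)$-forms on a fibre with values in $F$, and by $Z^q$ the subspace
of $\db$-closed ones. The next two lemmas are classical for a single fibre. We
need them with constants independent of $s$.

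\begin{lemma}\label{lem:alg}
For each $N$ there are finitely many $\omega_a\in\Gamma(U,F)$ and a $C$ such that
every holomorphic section $h$ of $F$ on a fibre $U_s$ with $|h|\le\rho^N$ has the
form $\sum c_a\omega_a|_{U_s}$ with $|c_a|\le C$.
\end{lemma}

\pf We may take $F=\cO$. It suffices to prove the claim on the members
$\{g_j\ne0\}$ of a finite covering, since we can then clear denominators and use
a relation $\sum b_jg_j^L=1$. By the local structure of smooth and \'etale
morphisms \cite[Tag 00UE]{St}, we may thus assume that $S$ is affine and
$$
U=\{P(s,z,w)=0,\ g(s,z,w)\ne0\}\subset S\times\C^n\times\C\ ,
$$
where $P$ is monic in $w$ and $\partial_wP$ is invertible on $U$. For suitable
$L,L'$ depending on $N$ we have $|g^Lh|\le(2+|s|+|z|)^{L'}$. Consider the
polynomial in $w$
$$
Q(z,w)=\sum_{w':\,(z,w')\in U_s}(g^Lh)(z,w')\,\frac{P(s,z,w)}{w-w'}\ .
$$
Its coefficients are holomorphic in $z$ outside a proper algebraic subset, and
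they are bounded by a fixed power of $2+|s|+|z|$. By Riemann's extension theorem
and Cauchy's estimates they are polynomials of bounded degree, whose coefficients
are bounded by a fixed power of $2+|s|$. Such numbers are bounded linear
combinations of finitely many monomials in $s$. Finally,
$h=Q/(g^L\partial_wP)$. \qed

\begin{lemma}\label{lem:dbar}
Let $q\ge1$. For each $k$ there is a $k'\ge k$, and for each $N$ there are $N'$
and $C$, such that every $\eta\in Z^q$ with $\|\eta\|_{k',N}<\infty$ equals
$\db u$ for some $u\in\cK^{q-1}$ with $\|u\|_{k,N'}\le C\|\eta\|_{k',N}$.
\end{lemma}

\pf As $F$ is a direct summand of a sum of copies of $\Omega^n_{U/S}$, we may
assume that $\eta$ is a scalar $(n,q)$-form. We use H\"ormander's estimate in the
form of \cite[Th\'eor\`eme 4.1]{Dem}: on a Stein manifold with any K\"ahler form
$\kappa$, if $i\partial\db\varphi\ge a\kappa$ for a positive function $a$, then a
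$\db$-closed $(n,q)$-form $\eta$ in $L^2(e^{-\varphi})$ has a primitive with
$\int|u|^2e^{-\varphi}\le\int a^{-1}|\eta|^2e^{-\varphi}$, provided the right
side is finite. Take the Euclidean metric on $U_s$ and $\varphi=L\log\rho$, with
$L$ large compared with $N$. Then $a=\rho^{-2}$ is admissible. By the volume
bound, the primitive of least norm satisfies
$$
\int|u|^2\rho^{-L}\le\int|\eta|^2\rho^{2-L}\le C\|\eta\|^2_{0,N}\ .
$$
It solves the elliptic system $\db u=\eta$, $\db^\ast(\rho^{-L}u)=0$. In the
rescaled standard charts this system is uniformly elliptic, with coefficients
bounded in every $C^j$. Interior estimates and Sobolev's lemma bound $|u|_j$, for
every $j$, by a power of $\rho$ times the local $L^2$ norm of $u$ and the local
$C^{j+n+1}$ norm of $\eta$. So $u$ is tempered, and $k'=k+n+1$ works. \qed

\begin{proposition}\label{prop:DP}
The map $\cD_\ast\to\cP_\ast$ is a quasi-isomorphism.
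\end{proposition}

\pf Let $\cD_q^F$ be the space of families of functionals on $\cK^q$ satisfying
\eqref{eq:D}. Let $\cP^F$ be the space of bounded families of linear forms on
algebraic sections of $F$. Decomposing forms by type and taking
$F=E\otimes\Omega^p_{U/S}$, we see that it suffices to prove the exactness of
$$
0\to\cD_n^F\to\dots\to\cD_0^F\to\cP^F\to0\ .
$$
By Lemma \ref{lem:alg}, $Z^0$ consists of the algebraic sections, and an element
of $\cP^F$ is a family of functionals $\ell$ on $Z^0$ satisfying \eqref{eq:D}. A
cycle $T\in\cD^F_{q-1}$ of the sequence vanishes on $Z^{q-1}$. By Lemma
\ref{lem:dbar}, $\ell(\db u)=T(u)$ then defines a family of functionals on $Z^q$
satisfying \eqref{eq:D}. So it suffices to extend every such family $\ell$ on
$Z^q$, $q\ge0$, to an element of $\cD^F_q$. We do this by a Mittag-Leffler
argument. All constants below are independent of $i$.

Let $k$ be the order of $\ell$, and let $k'$ be as in Lemma \ref{lem:dbar}. Let
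$N_j\ge j$ be an increasing sequence such that $N'=N_j$ works there for $N=j+1$.
By the Hahn--Banach theorem there is a functional $\mu_j$ on the forms of finite
norm $\|\cdot\|_{k,N_j}$ which is bounded for this norm and agrees with $\ell$ on
the closed ones. The difference $\mu_{j+1}-\mu_j$ vanishes on these closed forms.
By Lemma \ref{lem:dbar} and the Hahn--Banach theorem, it equals $w_j\circ\db$ on
test forms, with $w_j$ bounded for $\|\cdot\|_{k',j+1}$. By \eqref{eq:cut} we can
choose $R_j\to\infty$ so that $(1-\chi_{R_j})w_j$ has norm at most $2^{-j}$ for
$\|\cdot\|_{k',j}$. The current
$$
\mu=\mu_J-\sum_{j<J}(\chi_{R_j}w_j)\circ\db
+\sum_{j\ge J}\big((1-\chi_{R_j})w_j\big)\circ\db
$$
does not depend on $J$. Taking $J$ large compared with $N$ shows that it
satisfies \eqref{eq:D}, with order $k'+1$. For $\eta\in Z^q$ and large $J$, the
same formula and \eqref{eq:cut} give $\mu(\eta)=\mu_J(\eta)=\ell(\eta)$. \qed

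Propositions \ref{prop:CB}, \ref{prop:BD} and \ref{prop:DP} together prove
Theorem \ref{thm:main}, and with it Theorem \ref{thm:intro}.

\section{Confluence of cycles}

We keep $U$ affine. Since $\cP_{n+1}=0$, the main theorem says the following in
degree $n$.
\begin{itemize}
\item[(a)] If $z\in\cC_{n-1}$ is a cycle and $\lambda\in\cP_n$ satisfies
$\lambda\circ\nabla=\int_z$, there is a $c\in\cC_n$ with $\partial c=z$ and
$\int_c=\lambda$.
\item[(b)] A cycle in $\cC_n$ with vanishing periods is a boundary in $\cC_\ast$.
\end{itemize}

\subsection{The size of cycles}

{\bf Proof of Corollary \ref{cor:size}: }Suppose that each $d$ fails, for some
$N=N_d$. For each pair $k\ge d$ choose a class $\gamma_{d,k}$ on some fibre whose
first $k$ periods are bounded by $1$, but which contains no cycle $c$ of
complexity at most $d$ with $\|c\|_{N_d}\le k$. Let $I$ be the set of these
pairs. For a given $a$ only finitely many pairs have $k<a$, so the periods of the
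$\gamma_{d,k}$ define an element of $\cP_n$. By (a), the classes have
representatives of complexity at most some $d$ with bounded norms
$\|\cdot\|_{N_d}$. For large $k$ this contradicts the choice of $\gamma_{d,k}$.
\qed

In particular, by rescaling, every class on every fibre contains a cycle of
complexity at most some fixed $d_0$.

\begin{lemma}\label{lem:fill}
For each $d$ there is a $d'$ such that every null-homologous rapid decay
$n$-cycle of complexity at most $d$, on any fibre, bounds a rapid decay chain of
complexity at most $d'$.
\end{lemma}

\pf Otherwise let $z_k$ be a counterexample for $d'=k$, scaled so that
$\|z_k\|_k\le1$. The sequence $(z_k)$ is uniformly rapidly decaying, and it
contradicts (b). \qed

\subsection{Moving cycles along a stratum}

A family of chains is {\em continuous} if the integral over it of each smooth
compactly supported form on $\C^m$, with values in the trivial bundle containing
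$E$, is continuous in $s$. By \eqref{eq:cut}, a continuous family in
$\cC_n(U;K)$ has continuous periods. This is one half of Theorem
\ref{thm:confl}. From now on let $\gamma_s$, $s\in K$, have continuous periods.

Suppose we are given homeomorphisms $h_s:U_t\to U_s$ of bounded complexity which
trivialize the family over a set containing $t$, with $h_t={\rm id}$. A {\em
moving chain} is a family $\sum h_{s\ast}\sigma_j\otimes\ve_{j,s}$ with fixed
$\sigma_j$, whose coefficients are continuous in $s$ and decay locally uniformly
in $s$. Sums and boundaries of moving chains are moving chains. Every compactly
supported chain in $U_t$ extends to one near $t$. The norms $\|\cdot\|_N$ of a
moving chain are continuous in $s$. A moving chain is also a continuous family.
Indeed, on compact simplices the straight homotopies from $h_s$ to $h_{s'}$ have
bounded complexity and shrink to sets of smaller dimension as $s'\to s$, so their
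volumes tend to zero by the Cauchy--Crofton formula.

\begin{lemma}\label{lem:strata}
There is a finite partition of $K$ into locally closed sets such that, locally on
each of them, $\gamma_s$ is represented by a moving cycle. The complexity of
these cycles and of their trivializations is bounded on all of $K$.
\end{lemma}

\pf Apply Proposition \ref{prop:frames} to the fibres $U_s$, and triangulate them
compatibly with the cells obtained. Let $\tau(s)$ list the point $s$, the
parameters of the triangulation and of the exponents, and the constant matrices
which compare the frame on a simplex with the frames on its faces. The map $\tau$
is piecewise continuous.

We describe a chain of given complexity by the parameters of its cells and by
its coefficients in these frames. It has rapid decay if and only if
$\phi_k/\log\rho\to-\infty$ at infinity on each cell where its $k$-th coefficient
is non-zero. This is a definable condition on $\tau(s)$ and the chain. By
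triangulation in families, so is a relation $\partial w=c$. By Lemma
\ref{lem:fill}, so is homology of $n$-cycles of given complexity.

The cycles of complexity at most $d_0$ depend on some number $b$ of real
parameters. If $j$ classes on a fibre are independent, definable choice gives a
definable injection $\C^j\to\R^b$. Hence $\dim H^{rd}_n(U_s;E^\vee)\le b$ for all
$s$. By definable choice again, there are cycles $c^1,\ldots,c^b$ of complexity
at most $d_0$ which are definable in $\tau$ and span this space for
$\tau=\tau(s)$.

Let $g(\tau,R)$ be the supremum of $\exp(\phi_k/\log\rho)$ over the points with
$\rho\ge R$ of the cells of the $c^j$, for those $k$ which occur there. It
decreases to $0$ as $R\to\infty$. Cut the set of $\tau$ into cells over which the
coefficients of the $c^j$ are continuous, the fibres with all their cells are
definably trivial, and $g$ is continuous for $R$ above a continuous function of
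$\tau$. By Dini's theorem the decay is locally uniform on each cell. Pull this
partition back to $K$, and refine it so that $\tau$ and the frames are continuous
on each piece. Then the $c^j$ are locally moving cycles.

Finally refine by the rank of the matrix $(\int_{c^j}\omega_a)$, which is lower
semicontinuous on each piece. Locally, a maximal non-vanishing minor singles out
a basis of the homology among the $c^j$. By Cramer's rule, the coordinates of
$\gamma_s$ in this basis are continuous. \qed

\subsection{Passing from one stratum to the next}

Fix a metric on $K$. For a closed $T\subset K$ put
$\Delta(s)=\min(1,{\rm dist}(s,T))$.

\begin{lemma}\label{lem:ext}
A continuous family of cycles in $\cC_n(U;T)$ representing the $\gamma_s$ extends
to a family of cycles in $\cC_n(U;K)$ which represents the $\gamma_s$ and is
continuous at every point of $T$.
\end{lemma}

\pf Let $(c_t)$ be the given family. For $s\notin T$ let $t=t(s)$ be a nearest
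point of $T$. Fix $R$ and triangulate the part $c_t^R$ of $c_t$ in
$\{\rho\le R\}$. We have $\|\partial c_t^R\|_N\le C_N/R$. Since $f$ is smooth and
$K$ is compact, for small $\Delta(s)$ the nearest point projection embeds
$U_t\cap\{\rho\le R\}$ in $U_s$. It tends to the identity in $C^1$, uniformly as
$\Delta(s)\to0$. Use it to move the simplices of $c^R_t$. On each simplex take
the horizontal section whose value at one point is the orthogonal projection of
the old value. Points of a simplex are joined by paths of bounded length, so the
new coefficients are uniformly close to the old ones. We obtain chains
$\tilde c_s$, of complexity bounded independently of $R$. Their norms, the norms
of their boundaries and their integrals differ from those of $c^R_t$ by $o(1)$.

Now let $R=R(s)$ tend to infinity sufficiently slowly as $\Delta(s)\to0$, and put
$\tilde c_s=0$ away from $T$. Then $\tilde c\in\cC_n(U;K\smallsetminus T)$, and
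$\tilde c_s-c_{t(s)}$ tends to zero on test forms and on the $\omega_a$. Put
$$
z_s=-\partial\tilde c_s\ ,\qquad\lambda_s=\int_{\gamma_s}-\int_{\tilde c_s}\ .
$$
The countably many functions $\|z_s\|_N$ and $|\lambda_s(\omega_a)|$ are bounded
and tend to zero with $\Delta(s)$; here we use the continuity of the periods. So
there is a bounded function $\epsilon(s)>0$, tending to zero with $\Delta(s)$,
such that each of them is $O(\epsilon)$. Apply (a) to $z/\epsilon$ and
$\lambda/\epsilon$, and let $b\in\cC_n$ be the resulting chain. Then
$c_s=\tilde c_s+\epsilon(s)b_s$ is the required extension. \qed

\noindent
{\bf Proof of Theorem \ref{thm:confl}: }The pieces in Lemma \ref{lem:strata} are
Boolean combinations of finitely many closed sets. Counting how many of these
contain a given point yields a finite filtration of $K$ by closed sets, such that
each successive difference lies locally in one piece. By induction along it, we
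may assume that the theorem holds on a closed set $T$, and that $\gamma_s$ is
locally represented on $K\smallsetminus T$ by moving cycles $c^0_s$ of bounded
complexity. Let $(c_s)$ be the extension given by Lemma \ref{lem:ext}. It remains
to make it continuous outside $T$.

Let $t\notin T$. By Lemma \ref{lem:fill}, $c_t-c^0_t=\partial w$ with $w$ of
bounded complexity. Extend the part $w^R$ of $w$ in $\{\rho\le R\}$ to a moving
chain $w_s$, and put $c_s^t=c^0_s+\partial w_s$. This moving cycle represents
$\gamma_s$, and $c^t_t=c_t-\partial(w-w^R)$ tends to $c_t$ in every norm as
$R\to\infty$. Fix a sequence of test forms $\eta_N$ which is dense for the
supremum norm. Choose $R$, and a compact neighbourhood $V_t$ of $t$ of diameter
less than $\Delta(t)/2$, such that
\begin{equation}\label{eq:close}
\|c^t_s\|_N\le\|c_t\|_N+1\ ,\qquad
\Big|\int_{c^t_s}\eta_N-\int_{c_t}\eta_N\Big|\le\Delta(t)
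\qquad\text{for }s\in V_t,\ N\le1/\Delta(t)\ .
\end{equation}

The space $K\smallsetminus T$ has finite covering dimension. So it has a locally
finite continuous partition of unity $(\chi_j)$, with $\chi_j$ supported in the
interior of some $V_{t_j}$, such that only boundedly many $\chi_j$ are non-zero
at any point. For $s\notin T$ replace $c_s$ by $\sum_j\chi_j(s)c_s^{t_j}$. These
cycles represent $\gamma_s$, have bounded complexity and are continuous on
$K\smallsetminus T$. For a given $N$, only finitely many $j$ have
$\Delta(t_j)>1/N$. Hence \eqref{eq:close} shows that the norms $\|\cdot\|_N$ stay
bounded and that the new family is still continuous at the points of $T$. \qed

\end{document}
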